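\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\Sc{\mathcal{S}}
\def\Rc{\mathcal{R}}
\def\fh{\widehat{f}}
\def\ph{\widehat{p}}
\def\Ph{\widehat{P}}
\def\Gh{\widehat{G}}
\def\Gt{\widetilde{G}}
\def\nuh{\widehat{\nu}}
\def\pen{\mathrm{pen}}
\def\KL{\mathrm{KL}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Oracle Inequalities with Optimal Constants\\ for Interaction Neighborhood Estimation in Random Fields}
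\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the choice of a neighborhood for estimating, in $L_\infty$-norm, the one-point specification probabilities of a partially observed random field. Lerasle and Takahashi proved an oracle inequality for this problem under an assumption that ties the bias to the largest specification probability. We show that no estimator satisfies such an inequality without some assumption, and we identify the quantity that governs the best leading constant.

Our main result is that the classical non-nullness condition is enough. If all specification probabilities are at least $1/\nu$, a selection rule that does not know $\nu$ satisfies an oracle inequality with a factor of order $\ln\nu\,\ln\ln\nu$ on the bias term and of order $\sqrt\nu$ on the variance term. Neither order can be improved by any estimator. The result covers every Gibbs model with a uniformly summable potential. In Ising models it gives the optimal dependence of the leading constant on the temperature.
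\end{abstract}

\section{Introduction}

Random fields describe systems of interacting units, such as populations of neurons \cite{Schneidman}. An experiment usually records only some of the units, and the interactions may have long range and involve more than two units at a time. It is therefore useful to have estimators whose guarantees do not rest on a parametric model.

Let $P$ be the law of a field indexed by a set of sites $G$, and let $P_{i|G}$ be the conditional law of the spin at a site $i$ given all the other spins. We observe $n$ independent copies of the field at $i$ and on a finite set $V_M$. Each $V\subset V_M$ provides an estimator $\Ph_{i|V}$, the empirical conditional law given the spins in $V$. Lerasle and Takahashi \cite{LT11} introduced the following problem.

\medskip
\noindent{\bf Oracle neighborhood problem (ON):} Given a collection $\G$ of subsets of $V_M$, find a data-driven $\Gh\in\G$ such that, with probability at least $1-1/\delta$,
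\begin{equation}\label{eq:ON}
\ninf{\Ph_{i|\Gh}-P_{i|G}}\le K\min_{V\in\G}\big\{\ninf{P_{i|V}-P_{i|G}}+\pen(V)\big\}.
\end{equation}
Here $\pen(V)$ is a bound on the stochastic error of $\Ph_{i|V}$. In \cite{LT11} it is $(\ln(\delta n|\G|)/(n\ph_V))^{1/2}$, where $\ph_V$ is the smallest empirical frequency of a configuration on $V$.

\medskip
Most work on random fields aims instead at recovering the interaction graph, under restrictions on the range, the degree or the order of the interactions; see \cite{BMS,CT,GOT,HKM,KM}. For the ON problem, Theorem 3.2 of \cite{LT11} proves \eqref{eq:ON} for binary spins under an assumption {\bf H1}, recalled in Section \ref{sec:notations}, with a constant $K$ proportional to $1/\kappa_{\min}$, where $\kappa_{\min}$ is the constant in {\bf H1}. The assumption holds in Ising models. It can fail in a strictly positive field on three sites, and the rule of \cite{LT11} is then inconsistent (Proposition \ref{prop:H1fails}). The same authors later obtained oracle inequalities in $L_2$-risk without assumptions \cite{LT16}, but these do not control the error at rare configurations. We are not aware of a later improvement of \eqref{eq:ON}.

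Our first goal is to decide whether {\bf H1} can simply be dropped. It cannot: without an assumption, no estimator satisfies \eqref{eq:ON} with a universal $K$. More precisely, we attach to the law of the spins around $i$ a number $\Lambda$. Our rule satisfies \eqref{eq:ON} with $K$ of order $\Lambda$, and at high confidence levels no estimator does better.

Our second and main goal is to show that non-nullness suffices. If all the specification probabilities are at least $1/\nu$, then, on any finite alphabet, our rule satisfies
\begin{equation}\label{eq:headline}
\ninf{\Ph_{i|\Gh}-P_{i|G}}\le C\min_{V\in\G}\big\{\ell(\nu)\ninf{P_{i|V}-P_{i|G}}+\sqrt\nu\,\pen(V)\big\},
\end{equation}
where $C$ is absolute and $\ell(\nu)$ is of order $\ln\nu\ln\ln\nu$ for large $\nu$. Both factors are optimal. The same rule satisfies the inequality of \cite{LT11} whenever {\bf H1} holds. For the collection of all subsets of $V_M$, we also reduce the penalty to its minimax order.

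The rule is an instance of the aggregation scheme of Goldenshluger \cite{Go}, which extends the method of Devroye and Lugosi \cite{DL}. The main new ingredient is Theorem \ref{th:transfer}, which passes from a truncated $L_2$-distance to the $L_\infty$-distance for functions of two different neighborhoods. Its constants do not depend on the sizes of these neighborhoods.

Section \ref{sec:notations} fixes the notation. Section \ref{sec:general} states the upper and lower bounds, and Section \ref{sec:gibbs} applies them to Gibbs and Ising models. Section \ref{sec:discussion} compares them with earlier work. The proofs are in Section \ref{sec:proofs}, and the classical inequalities that they use are listed in Section \ref{sec:appendix}.

\section{Notations and Main Assumptions}\label{sec:notations}

Let $G$ be a finite or countable set of \emph{sites}, let $A$ be an alphabet of $q\ge2$ \emph{spins}, and let $X$ have law $P$ on $A^G$. Fix $i\in G$. We write $Y^a=\one\{X(i)=a\}$ for $a\in A$, and $Z=X(G\setminus\{i\})$. The law $\mu$ of $Z$ is called the \emph{environment}. Let $f^a(z)\in[0,1]$ be a fixed version of $P(X(i)=a\mid Z=z)$.

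Let $V\subset G\setminus\{i\}$ be finite. A \emph{$V$-cell} is a set of configurations $z$ with prescribed values on $V$. We denote by $\Sc_V$ the space of real functions that are constant on each $V$-cell, and by $p_V$ the smallest $\mu$-probability of a $V$-cell. The function $f_V^a\in\Sc_V$ is the conditional probability of $\{X(i)=a\}$ given the cell, with the value $1/q$ on null cells.

Let $X_1,\dots,X_n$, $n\ge2$, be independent copies of $X$. They are observed at $i$ and on a set $V_M\subset G\setminus\{i\}$ of $M$ sites. For $V\subset V_M$, let $\fh_V^a$ be the empirical version of $f_V^a$, again equal to $1/q$ on empty cells. Let $\ph_V$ be the larger of $1/n$ and the smallest empirical frequency of a $V$-cell.

The families $f=(f^a)_{a\in A}$, $f_V$ and $\fh_V$ are the $P_{i|G}$, $P_{i|V}$ and $\Ph_{i|V}$ of the introduction. For a function of $z$, $\ninf{\cdot}$ is the supremum norm and $\norm{\cdot}_2$ is the norm of $L_2(\mu)$. For a family indexed by $A$, we take the maximum of these norms over $a$. The \emph{bias term} of $V$ is
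$$b(V)=\ninf{f_V-f}.$$
For $s\ge0$, we write $\tau_s(x)=\mathrm{sign}(x)(|x|-s)_+$ for soft thresholding. The letters $C,c$ denote positive absolute constants whose values may change from line to line.

Throughout, $\G$ is a non-random collection of subsets of $V_M$. We consider two assumptions, and never need both at once.

\medskip
\noindent{\bf NN:} \emph{(Non-Nullness) For all $j\in G$ and $a\in A$, $P(X(j)=a\mid X(G\setminus\{j\}))\ge1/\nu$.}

\medskip
\noindent{\bf H1:} \emph{There is $\kappa_{\min}\in(0,1]$ such that $\kappa_{\min}\,b(V)\le\ninf{f}-\ninf{f_V}$ for all $V\in\G$.}

\medskip
\noindent Necessarily $\nu\ge2$. We set
$$\ell(\nu)=(\log_2\nu)\,(1+\ln\log_2\nu).$$
This function is increasing on $[2,\infty)$ and satisfies $1\le\ell(\nu)\le C\sqrt\nu$.

\begin{definition}\label{def:Lambda}
The \emph{transfer constant} $\Lambda=\Lambda(\mu,\G)$ is the smallest number in $[1,\infty]$ such that, for all $V,W\in\G$ with $p_Vp_W>0$, all $g\in\Sc_V$, $g'\in\Sc_W$ and all $s\ge0$,
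$$\ninf{g-g'}\le\Lambda\left(s+\frac{\norm{\tau_s(g-g')}_2}{\sqrt{p_V\wedge p_W}}\right).$$
\end{definition}

\section{General results}\label{sec:general}

\subsection{Comparison of two neighborhoods}

Suppose that $g\in\Sc_V$ and $g'\in\Sc_W$ are within $s$ of each other, except on a set of small mass. Our first theorem shows that, under {\bf NN}, $g$ is then nearly constant on every $W$-cell.

\begin{theorem}\label{th:transfer}
Assume {\bf NN}. Let $V,W$ be finite subsets of $G\setminus\{i\}$, let $g\in\Sc_V$, $g'\in\Sc_W$ and $s\ge0$. For all $z,z'$ in the same $W$-cell,
$$|g(z)-g(z')|\le64\,\ell(\nu)\,s+68\sqrt{\frac{\nu}{p_V}}\,\norm{\tau_s(g-g')}_2 .$$
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Every $W$-cell contains a point where $|g-g'|\le s+\norm{\tau_s(g-g')}_2/\sqrt{p_W}$. Hence {\bf NN} implies $\Lambda\le C\sqrt\nu$ for every collection $\G$.
\item Viewing $g-g'$ as an element of $\Sc_{V\cup W}$ gives a bound involving $p_{V\cup W}$. This can be exponentially smaller than $p_V$ and $p_W$, and would cost a power of $n$ in \eqref{eq:ON}.
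\end{itemize}

\subsection{Model Selection}

Fix $\delta>1$ and weights $(\Gamma_V)_{V\in\G}$ such that
\begin{equation}\label{eq:kraft}
\sum_{V\in\G}q^{|V|+1}e^{-\Gamma_V}\le\frac1{12\delta}.
\end{equation}
The \emph{uniform weights} are $\Gamma_V=\Gamma:=\ln(12\delta\sum_{W\in\G}q^{|W|+1})$. The penalty and its deterministic counterpart are
$$\pen(V)=\sqrt{\frac{\Gamma_V}{n\ph_V}},\qquad v(V)=\sqrt{\frac{\Gamma_V}{np_V}}\in(0,\infty].$$

Split the sample into $I_1=\{1,\dots,\lceil n/2\rceil\}$ and its complement $I_2$. Let $g_V$ be the estimator $\fh_V$ computed from $I_1$ alone. For a function $F$ of $X$, write $S(F)=\sum_{t\in I_2}F(X_t)$. To each $a\in A$ we attach two kinds of \emph{probes} $(\phi,\gamma)$.
\begin{itemize}
\item For each $V\in\G$ and each $V$-cell $E$, we take $\phi=\one_E$ and $\gamma=\Gamma_V$.
\item For each pair $V,W\in\G$, we take $\gamma=\Gamma_V+\Gamma_W$ and $\phi=\tau_s(g_V^a-g_W^a)$, where $s=s^a_{V,W}$ is the smallest $s\ge0$ for which $S(\phi^2)\le2\gamma$.
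\end{itemize}
Let $B(V)$ be the smallest $B\ge0$ such that, for all $a$ and all probes attached to $a$,
\begin{equation}\label{eq:defB}
\big|S\big(\phi\cdot(Y^a-g_V^a)\big)\big|\le B\,S(|\phi|)+\sqrt{\gamma S(\phi^2)/2}.
\end{equation}
It is a lower confidence bound for $\ninf{g_V-f}$. The selection rule is
\begin{equation}\label{eq:rule}
\Gh=\argmin_{V\in\G}\{B(V)+\pen(V)\},
\end{equation}
with ties broken in any fixed way. The final estimator $\fh_{\Gh}$ uses the whole sample. The following theorem is the main result of the paper.

\begin{theorem}\label{th:main}
Let $\Gh$ be given by \eqref{eq:rule} with the uniform weights, and let $\Rc=\min_{V\in\G}\{b(V)+\pen(V)\}$. For every random field, the following statements hold simultaneously with probability at least $1-1/\delta$.
\begin{enumerate}
\item If {\bf NN} holds, then
$$\ninf{\fh_{\Gh}-f}\le C\min_{V\in\G}\big\{\ell(\nu)\,b(V)+\sqrt\nu\,\pen(V)\big\}.$$
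\item If {\bf H1} holds, then $\ninf{\fh_{\Gh}-f}\le C\Rc/\kappa_{\min}$.
\item In all cases, $\ninf{\fh_{\Gh}-f}\le C\Lambda\Rc$ and $\lVert\tau_{C\Rc}(\fh_{\Gh}-f)\rVert_2\le6\sqrt{\Gamma/n}$.
\end{enumerate}
They remain true when $\pen$ is replaced by $v$ in the bounds.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The rule uses none of $\nu$, $\kappa_{\min}$ and $\Lambda$.
\item A set with $q^{|V|}>n$ has an empty cell, so its penalty exceeds $1$ and it can be discarded. Then $\Gamma\le\ln(12q\delta n|\G|)$. For non-random collections, part 2 therefore contains the inequality of \cite[Theorem 3.2]{LT11}, up to an absolute constant.
\item The last inequality says what survives without assumptions. By Markov's inequality, the error for a given spin exceeds $2C\Rc$ only on a set of $\mu$-measure at most $36\,\ph_V/C^2$, where $V$ attains $\Rc$.
\item A site $j$ must belong to $\Gh$ as soon as changing the spin at $j$ can change $f$ by more than twice the bound of the theorem.
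\end{itemize}

For the collection of all subsets of $V_M$, it is better to let the weight grow with $|V|$. We take
\begin{equation}\label{eq:sizeweights}
\Gamma_V=|V|\ln\frac{2eqM}{|V|}+\ln(24q\delta),
\end{equation}
where the first term is $0$ for $V=\emptyset$. These weights satisfy \eqref{eq:kraft} because $\binom Mk\le(eM/k)^k$. We now calibrate the balance between the two terms of the criterion from the data, in the spirit of Lepski's method \cite{Lepski}. For $u\ge2$, let
$$\rho_u(V)=\ell(u)B(V)+\sqrt u\,\pen(V).$$
Let $\nuh$ be the smallest $u\ge2$ such that
\begin{equation}\label{eq:calib}
\ninf{g_V-g_W}\le816\,\big(\rho_u(V)+\rho_u(W)\big)\quad\text{for all }V,W\in\G,
\end{equation}
and let $\Gt=\argmin_{V\in\G}\rho_{\nuh}(V)$.

\begin{theorem}\label{th:weights}
Assume {\bf NN}. For any weights satisfying \eqref{eq:kraft}, the inequality in part 1 of Theorem \ref{th:main} holds for $\Gt$ with probability at least $1-1/\delta$. In particular, for the collection of all subsets of $V_M$ and the weights \eqref{eq:sizeweights},
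$$\ninf{\fh_{\Gt}-f}\le C\min_{V\subset V_M}\left\{\ell(\nu)\,b(V)+\sqrt{\nu\,\frac{|V|\ln(eqM/|V|)+\ln(q\delta)}{n\ph_V}}\right\}.$$
The same bounds hold with $p_V$ in place of $\ph_V$.
\end{theorem}

\noindent{\bf Remark:}
\begin{itemize}
\item Corollary 3.3 of \cite{LT11}, which is deduced from Theorem 3.2 there and so relies on {\bf H1}, has $\ln n\,\ln M$ in place of $|V|\ln(eM/|V|)$.
\end{itemize}

\subsection{Lower bounds}

In this section $A=\{-1,1\}$, and we identify $f$ with $f^1$. An \emph{estimator} $\tilde f$ is any function of the observations, not necessarily one of the $\fh_V$. We first show that an assumption is needed, and that $\Lambda$ measures its cost.

\begin{theorem}\label{th:necessary}
\begin{enumerate}
\item Let $G=\{i,1,2\}$. For every $n$ and every estimator, there is an Ising model such that $b(V)=0$ and $p_V=1/2$ for $V=\{1\}$ or $V=\{2\}$, and yet
$$P\big(\ninf{\tilde f-f}\ge1/4\big)\ge1/3.$$
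\item Fix $\G$, $\delta\ge16$, the uniform weights, and an environment $\mu$ that charges every $V_M$-cell. Suppose that, for every $n$, some estimator satisfies
$$P\Big(\ninf{\tilde f-f}\le K\min_{V\in\G}\{b(V)+v(V)\}\Big)\ge1-1/\delta$$
for all fields with environment $\mu$ and $1/4\le f\le3/4$. Then
$$\Lambda(\mu,\G)\le1+8K\sqrt{\Gamma/\ln\delta}.$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:}
\begin{itemize}
\item For large $\delta$ we have $\Gamma\le2\ln\delta$, and part 2 gives $K\ge(\Lambda-1)/12$, even if the estimator knows $\mu$. Together with Theorem \ref{th:main}, this shows that an oracle inequality holds uniformly over a family of environments, and over $n$, $\delta$ and $f$, \emph{if and only if} $\Lambda$ is bounded on that family.
\end{itemize}

We next show that the bounds under {\bf NN} are sharp.

\begin{theorem}\label{th:sharp}
There are absolute constants $c>0$ and $\nu_0$ with the following properties.
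\begin{enumerate}
\item Let $\nu\ge\nu_0$, $\delta\ge16$ and $\alpha,\beta\in[0,\infty)$. Use either the uniform weights or the weights \eqref{eq:sizeweights}. Suppose that, for every finite $G$, every $\G$ and every $n$, some estimator satisfies
$$P\Big(\ninf{\tilde f-f}\le\min_{V\in\G}\{\alpha\,b(V)+\beta\,v(V)\}\Big)\ge1-1/\delta$$
for all fields satisfying {\bf NN} with constant $\nu$. Then
$$\alpha\ge c\,\ell(\nu)\qquad\text{and}\qquad\beta\ge c\sqrt\nu .$$
\item Let $\nu\ge6$, $k\ge1$ and $M\ge4k$. For every $n$ and every estimator, there are a field on $V_M\cup\{i\}$ satisfying {\bf NN} with constant $\nu$, and a set $V\subset V_M$ with $|V|=k$, $b(V)=0$ and $p_V=2^{-k}$, such that
$$P\left(\ninf{\tilde f-f}\ge c\min\left\{1,\sqrt{\frac{(k+\nu)\ln(M/k)}{np_V}}\right\}\right)\ge\frac14 .$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item In part 1, neither constant can be lowered by raising the other.
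\item For fixed $\delta$, part 2 matches Theorem \ref{th:weights} whenever $\nu$ or $k$ is bounded. In particular, for fixed $\nu$, the dependence of \eqref{eq:sizeweights} on $|V|$ and $M$ is optimal in the range $M\ge4|V|$.
\end{itemize}

\section{Gibbs and Ising Models}\label{sec:gibbs}

In this section again $A=\{-1,1\}$.

\begin{definition}
Let $(J_F)$ be real numbers indexed by the finite subsets of $G$, such that $r:=\sup_{j\in G}\sum_{F\ni j}|J_F|<\infty$. A field is a \emph{Gibbs model} with potential $J$ if, for all $j\in G$,
$$P\big(X(j)=1\mid X(G\setminus\{j\})\big)=\Big(1+\exp\Big(-2\sum_{F\ni j}J_F\prod_{l\in F\setminus\{j\}}X(l)\Big)\Big)^{-1}.$$
It is an \emph{Ising model} if $J_F=0$ whenever $|F|>2$.
\end{definition}

A Gibbs model satisfies {\bf NN} with $\nu=1+e^{2r}$. The map $x\mapsto(1+e^{-2x})^{-1}$ is $1/2$-Lipschitz. So the oscillation of $f$ on a $V$-cell, and hence $b(V)$, is at most the sum of $|J_F|$ over the sets $F\ni i$ not contained in $V\cup\{i\}$. Theorems \ref{th:main} and \ref{th:weights} give the following result.

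\begin{coro}\label{co:gibbs}
In every Gibbs model, with probability at least $1-1/\delta$,
$$\ninf{\fh_{\Gh}-f}\le C\min_{V\in\G}\Bigg\{(1+r)\ln(2+r)\sum_{F\ni i,\ F\not\subset V\cup\{i\}}|J_F|+e^{r}\,\pen(V)\Bigg\}.$$
The same holds for $\Gt$ with any weights satisfying \eqref{eq:kraft}.
\end{coro}

\noindent{\bf Remark:}
\begin{itemize}
\item For Ising models, the proof of \cite[Theorem 4.5]{LT11} gives $\kappa_{\min}$ of order $e^{-14r}$, hence $K$ of order $e^{14r}$ in \eqref{eq:ON}. Theorem \ref{th:main} gives $K\le Ce^r$. This order is optimal, because the bound on $\beta$ in Theorem \ref{th:sharp} is proved with Ising models for which $e^{2r}\le\nu$.
\end{itemize}

Beyond pairwise interactions, the change of rule is necessary. The rule of \cite{LT11} minimizes
\begin{equation}\label{eq:LTrule}
-\ninf{\fh_V}+C_0\sqrt{\ln(\delta n|\G|)/(n\ph_V)}.
\end{equation}

\begin{proposition}\label{prop:H1fails}
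Let $G=\{i,1,2\}$, let $\G$ consist of all subsets of $\{1,2\}$, and let $\mu$ be uniform. Let $f^1(z)=3/4$ if $z(1)=1$, and $f^1(z)=1/2+z(2)/8$ otherwise. This Gibbs model satisfies {\bf NN} with $\nu=4$, and does not satisfy {\bf H1}. For fixed $C_0>0$ and $\delta$, the estimator selected by \eqref{eq:LTrule} has error at least $1/8$ with probability tending to $1$ as $n\to\infty$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

Under {\bf H1}, the single number $\ninf{f_V}$ measures the bias of $V$ up to an additive term common to all $V$. This is what makes \eqref{eq:LTrule} work. Without {\bf H1}, the candidates have to be compared with one another. The comparison method of Goldenshluger and Lepski \cite{GL} relies on commuting smoothing operators, and conditional expectations on different sets of sites do not commute in a dependent field.

The criterion \eqref{eq:defB} and the use of soft-thresholded differences as probes for the $L_\infty$-loss are due to Goldenshluger \cite[Section 2]{Go}, in Gaussian white noise. His remainder term depends on the family of candidates, and he shows that this is unavoidable for arbitrary families. Theorem \ref{th:necessary} exhibits the same phenomenon in random fields. The second inequality in part 3 of Theorem \ref{th:main} is close to the quantile bound of Amortila, Cao and Krishnamurthy \cite{ACK} for misspecified regression. Neither paper bounds the cost of passing to the $L_\infty$-norm for neighborhood models, which is the role of Theorem \ref{th:transfer}.

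Non-nullness is used in \cite{KM} to recover the coefficients of a low-degree polynomial from an $L_2$ bound. Here the functions are arbitrary, and the constants must not grow with the number of variables. The proof of Theorem \ref{th:transfer} is a random path argument, related to the canonical paths of Markov chain theory \cite{DS}. A path that changes one spin at a time would put a factor $|V\setminus W|$ on the bias. We use longer and longer steps instead, and pay for them with the entropy that the path has already gained.

Some questions are left open. When both $\nu$ and $k=|V|$ are large, Theorem \ref{th:weights} and part 2 of Theorem \ref{th:sharp} differ by a factor of order $\sqrt{\min(k,\nu)}$. So a bound that is not of the form \eqref{eq:headline} could be smaller in that regime. For a given environment and a small $\delta$, the best constant is determined only up to the factor $\sqrt{\Gamma/\ln\delta}$. Finally, our rules search $\G$ exhaustively, as \eqref{eq:LTrule} does, and we have not optimized the numerical constants.

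\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:transfer}}

Let $k=|V\setminus W|$ and $L=\log_2\nu\ge1$. There is nothing to prove if $k=0$. By averaging, {\bf NN} remains true when we condition on fewer sites. Hence changing one spin multiplies the probability of a cell by at most $\nu$. Also, by the chain rule, a configuration on $V\setminus W$ has conditional probability at most $(1-1/\nu)^k\le2^{-k/\nu}$ given any $W$-cell.

Freeze the spins in $V\cap W$ at their values in $z$. Identify the configurations on $V\setminus W$ with the group $\Z_q^k$, and let $|w|$ be the number of non-zero coordinates of $w\in\Z_q^k$. For $x\in\Z_q^k$ and $y\in A^{W\setminus V}$, let $m(x,y)$ be the $\mu$-probability of the corresponding $(V\cup W)$-cell. Let $m(x)$ and $m(y)$ be its sums over the other variable, and put $m(y|x)=m(x,y)/m(x)$ and $m(x|y)=m(x,y)/m(y)$. Set
$$\psi(x,y)=(|g(x)-g'(y)|-s)_+,\qquad\sigma=\norm{\tau_s(g-g')}_2/\sqrt{p_V}.$$
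Then $m(x)\ge p_V$ and $\sum_{x,y}m(x,y)\psi(x,y)^2\le p_V\sigma^2$. Moreover, for all $x,x',y$,
\begin{equation}\label{eq:link}
|g(x)-g(x')|\le2s+\psi(x,y)+\psi(x',y).
\end{equation}
For a probability vector $\pi$ on $\Z_q^k$, write $\pi g=\sum_x\pi(x)g(x)$. Fix $x_0$. We transform the Dirac mass at $x_0$ into the uniform law and follow the change in the mean of $g$.

\medskip\noindent{\bf Step 1: resampling.} Draw $y$ from $m(\cdot|x_0)$, then $x$ from $m(\cdot|y)$. The law $\pi_0$ of $x$ satisfies $\max\pi_0\le2^{-k/\nu}$. Since $m(x_0)\ge p_V$, we have $\E\psi(x_0,y)^2\le\sigma^2$. Since $m(x_0,y)\le m(y)$, we also have
$$\E\psi(x,y)^2=\sum_{x,y}\frac{m(x_0,y)}{m(x_0)}\frac{m(x,y)}{m(y)}\psi(x,y)^2\le\sigma^2 .$$
By \eqref{eq:link} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step1}
|g(x_0)-\pi_0g|\le2s+2\sigma .
\end{equation}

\medskip\noindent{\bf Step 2: translation.} Let $\pi$ be a probability vector with $\max\pi\le2^{-H}$, $H>0$, and let $w\in\Z_q^k$. Draw $x$ from $\pi$, then $y$ from $m(\cdot|x)$. Since $m(x,y)\le\nu^{|w|}m(x+w,y)$,
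$$\E\psi(x+w,y)^2\le\frac{2^{-H}\nu^{|w|}}{p_V}\sum_{x,y}m(x+w,y)\psi(x+w,y)^2\le2^{-H}\nu^{|w|}\sigma^2 .$$
This bound also applies to $w=0$. Put $d=1+\lfloor H/(2L)\rfloor$, so that $\nu^d\le\nu2^{H/2}$. If $|w|\le d$, then \eqref{eq:link} shows that translating $\pi$ by $w$ changes $\pi g$ by at most $2s+2\cdot2^{-H/4}\sqrt\nu\,\sigma$.

Let $R\ge1$ be an integer and let $U_R$ be the uniform law on the ball $\{|w|\le R\}$. Each element of this ball is a sum of $J=\lceil R/d\rceil$ elements of weight at most $d$, and translation does not change $\max\pi$. We apply the previous bound $J$ times and average over $w$. This gives
\begin{equation}\label{eq:step2}
|(\pi*U_R)g-\pi g|\le2Js+2R\,2^{-H/4}\sqrt\nu\,\sigma,\qquad J\le\min\Big\{R,\ 1+\frac{2LR}H\Big\}.
\end{equation}

\medskip\noindent{\bf Step 3: doubling the radius.} Let $j_0$ and $j_1$ be the smallest non-negative integers such that $2^{j_0}\ge k/\nu$ and $2^{j_1}\ge k$. Then $0\le j_1-j_0\le\lceil L\rceil$. Convolve $\pi_0$ successively with $U_R$, for $R=2^j$ and $j=j_0,\dots,j_1$. The last ball is the whole group, so the final law is uniform. We apply \eqref{eq:step2} at each stage.

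At stage $j_0$ we take $H=k/\nu$. If $j_0=0$, then $J=1$ and $R2^{-H/4}\le1$. If $j_0\ge1$, then $R<2H$, so that $J\le1+4L$ and $R2^{-H/4}\le R2^{-R/8}$.

At a stage $j>j_0$, the current law has just been convolved with $U_{R/2}$, and $R/2\le2^{j_1-1}<k$. The ball of radius $R/2$ has at least $2^{R/2}$ elements. It also has at least $\binom k{R/2}\ge(2k/R)^{R/2}$ elements, and $2k/R>2^{j_1-j}$. We may therefore take $H=\frac R2\max(1,j_1-j)$. This gives
$$J\le1+\frac{4L}{\max(1,j_1-j)},\qquad R2^{-H/4}\le R2^{-R/8}.$$

There are at most $L+1$ stages after $j_0$, and in those stages $0\le j_1-j\le L$. Hence the sum of the numbers $J$ is at most
$$(1+4L)+(L+1)+4L(2+\ln L)\le16\,\ell(\nu)-1 .$$
The sum of the numbers $R2^{-H/4}$ is at most $1+\sum_{j\ge1}2^j2^{-2^j/8}<16$. Let $\bar g$ be the mean of $g$ under the uniform law on $\Z_q^k$. Adding \eqref{eq:step1}, we obtain
$$|g(x_0)-\bar g|\le32\,\ell(\nu)s+34\sqrt\nu\,\sigma$$
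for every $x_0$. The triangle inequality concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:main}}

The first lemma collects all the probabilistic estimates. It holds for every field and for all weights satisfying \eqref{eq:kraft}.

\begin{lemma}\label{lem:event}
There is an event $\Omega$, of probability at least $1-1/\delta$, on which the following statements hold for all $V,W\in\G$, with $h=g_V-g_W$.
\begin{enumerate}
\item[(a)] $1\wedge\pen(V)\le5v(V)$. If $\pen(V)\le1/7$, then $v(V)\le2\,\pen(V)$.
\item[(b)] $\ninf{g_V-f_V}\le7\,\pen(V)$ and $\ninf{\fh_V-f_V}\le7\,\pen(V)$.
\item[(c)] $B(V)\le\ninf{g_V-f}\le b(V)+7\,\pen(V)$.
\item[(d)] For each $a$ and each $W$-cell $E$, some convex combination of the values of $h^a$ on $E$ has absolute value at most $B(V)+B(W)+7\,\pen(W)$.
\item[(e)] $\norm{\tau_{B(V)+B(W)}(h)}_2^2\le18(\Gamma_V+\Gamma_W)/n$.
\end{enumerate}
\end{lemma}

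\begin{proof}
Let $\varepsilon$ be the sum in \eqref{eq:kraft}. Note that $\Gamma_V>1$ and $|I_1|,|I_2|\ge n/3$. Call $V$ \emph{regular} if $np_V\ge24\Gamma_V$. Let $N_j(E)$ be the number of $t\in I_j$ with $Z_t\in E$. We define $\Omega$ as the intersection of five events.
\begin{enumerate}
\item For every regular $V$, every $V$-cell $E$ and $j=1,2$, we have $N_j(E)\ge|I_j|p_V/2$. By \eqref{eq:chernoff}, this fails with probability at most $2\varepsilon$.
\item For every $V$, we have $n\ph_V\le2np_V+\Gamma_V$. By \eqref{eq:chernoff}, applied to a cell of probability $p_V$, this fails with probability at most $\varepsilon$.
\item For every $V$, every $V$-cell $E$, every $a$ and every $j$ with $N_j(E)>0$, the average of $Y_t^a$ over $\{t\in I_j:Z_t\in E\}$ is within $\sqrt{\Gamma_V/(2N_j(E))}$ of the value of $f_V^a$ on $E$. By \eqref{eq:hoeffding}, applied conditionally on $(Z_t(V))_{t\le n}$, this fails with probability at most $4\varepsilon$.
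\item For every $a$ and every probe attached to $a$, we have $|S(\phi\cdot(Y^a-f^a))|\le\sqrt{\gamma S(\phi^2)/2}$. The probes are determined by $(X_t)_{t\in I_1}$ and $(Z_t)_{t\in I_2}$. By \eqref{eq:hoeffding}, applied conditionally on these variables, this fails with probability at most $4\varepsilon$.
\item For every $a,V,W$, we have $\bar s\le s^a_{V,W}$, where $\bar s$ is the smallest $s\ge0$ with $|I_2|\norm{\tau_s(h^a)}_2^2\le6\gamma$, and $\gamma=\Gamma_V+\Gamma_W$. To bound the probability of failure, condition on the first half of the sample, which determines $h$ and $\bar s$. If $\bar s>0$, then $S(\tau_{\bar s}(h^a)^2)$ is a sum of independent $[0,1]$-valued variables whose total mean is exactly $6\gamma$. By \eqref{eq:chernoff}, it exceeds $2\gamma$ with probability at least $1-e^{-\gamma}$, and then $s^a_{V,W}>\bar s$. So this event fails with probability at most $\varepsilon$.
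\end{enumerate}
Thus $P(\Omega^c)\le12\varepsilon\le1/\delta$. We now work on $\Omega$.

If $V$ is regular, event 1 gives $\pen(V)\le\sqrt2\,v(V)$. Otherwise $5v(V)>1$. Event 2 gives $\pen(V)^{-2}\le2v(V)^{-2}+1$. Hence $\pen(V)\le1/7$ implies that $V$ is regular and that $v(V)\le2\,\pen(V)$. This proves (a).

Statement (b) is trivial if $\pen(V)>1/7$. Otherwise $N_j(E)\ge np_V/6$ for all $V$-cells, and the averages in event 3 are within $\sqrt3\,v(V)$ of $f_V^a$. On each cell, $g_V^a$ is one of these two averages and $\fh_V^a$ is a convex combination of them. This proves (b). By event 4, inequality \eqref{eq:defB} holds with $B=\ninf{g_V-f}$, which proves (c).

Adding the inequalities \eqref{eq:defB} for $V$ and $W$, we get, for every probe attached to $a$,
\begin{equation}\label{eq:pair}
|S(\phi h^a)|\le(B(V)+B(W))\,S(|\phi|)+\sqrt{2\gamma S(\phi^2)}.
\end{equation}
Statement (d) is trivial if $\pen(W)>1/7$. Otherwise, take $\phi=\one_E$ in \eqref{eq:pair}, divide by $N_2(E)$, and use $\sqrt{2\Gamma_W/N_2(E)}\le\sqrt{12}\,v(W)\le7\,\pen(W)$.

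Finally, suppose that $s=s^a_{V,W}>0$, and take $\phi=\tau_s(h^a)$. Then $S(\phi^2)=2\gamma$ by continuity, and $\phi h^a=\phi^2+s|\phi|$. Inequality \eqref{eq:pair} becomes
$$2\gamma+s\,S(|\phi|)\le(B(V)+B(W))\,S(|\phi|)+2\gamma .$$
Hence, in all cases, $\bar s\le s^a_{V,W}\le B(V)+B(W)$. This proves (e).
\end{proof}

\begin{lemma}\label{lem:pairwise}
Assume {\bf NN}. On $\Omega$, for all $V,W\in\G$ with $\Gamma_V\ge\Gamma_W$,
$$\ninf{g_V-g_W}\le65\,\ell(\nu)\big(B(V)+B(W)\big)+816\sqrt\nu\,\pen(V)+7\,\pen(W).$$
\end{lemma}

\begin{proof}
We may assume that $\pen(V)\le1/7$. Let $h=g_V-g_W$ and $s=B(V)+B(W)$. By (e) and (a),
$$\norm{\tau_s(h)}_2/\sqrt{p_V}\le6v(V)\le12\,\pen(V).$$
On a $W$-cell, the oscillation of $h^a$ equals that of $g_V^a$. By Theorem \ref{th:transfer}, it is at most $64\,\ell(\nu)s+816\sqrt\nu\,\pen(V)$. We conclude with (d).
\end{proof}

\noindent{\bf Conclusion of the proof of Theorem \ref{th:main}.} We work on $\Omega$. Put $W=\Gh$, fix $V\in\G$, and let $h=g_V-g_W$ and $\Rc_V=b(V)+\pen(V)$. By (c) and the definition of $\Gh$,
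\begin{equation}\label{eq:basic}
B(V)\le7\Rc_V,\qquad B(W)+\pen(W)\le8\Rc_V,\qquad B(V)+B(W)\le15\Rc_V .
\end{equation}
By (b) and (c), we have pointwise
\begin{equation}\label{eq:pointwise}
|\fh_W-f|\le|h|+14\,\pen(W)+7\Rc_V\le|h|+119\,\Rc_V .
\end{equation}

The weights are equal, so Lemma \ref{lem:pairwise} applies to $(V,W)$ under {\bf NN}. It gives $\ninf h\le C\ell(\nu)\Rc_V+816\sqrt\nu\,\pen(V)$. Since $\ell(\nu)\le C\sqrt\nu$, part 1 follows from \eqref{eq:pointwise}.

From now on, choose $V$ such that $\Rc_V=\Rc$. Apply (d) with the roles of $V$ and $W$ exchanged. Every value of $g_V^a$ is then within $22\Rc$ of a convex combination of values of $g_W^a$. Hence
$$\ninf f\le\ninf{g_V}+7\Rc\le\ninf{g_W}+29\Rc\le\ninf{f_W}+85\Rc .$$
Under {\bf H1} this gives $b(W)\le85\Rc/\kappa_{\min}$. Part 2 follows, since $\ninf{\fh_W-f}\le b(W)+56\Rc$.

By \eqref{eq:pointwise}, \eqref{eq:basic} and (e),
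$$\lVert\tau_{134\Rc}(\fh_W-f)\rVert_2\le\norm{\tau_{15\Rc}(h)}_2\le6\sqrt{\Gamma/n}.$$
This is the second inequality of part 3. The first one is trivial if $\Rc>1/56$. Otherwise $\pen(V)$ and $\pen(W)$ are at most $8\Rc\le1/7$, so $v(V)$ and $v(W)$ are at most $16\Rc$. Definition \ref{def:Lambda} with $s=15\Rc$ gives $\ninf h\le111\Lambda\Rc$, and we conclude with \eqref{eq:pointwise}.

Since the error never exceeds $1$, the first statement in (a) allows us to replace $\pen$ by $v$ in all the bounds. \qed

\subsection{Proof of Theorem \ref{th:weights}}

The function $u\mapsto\rho_u(V)$ is continuous, increasing and unbounded, so $\nuh$ is well defined. On $\Omega$, Lemma \ref{lem:pairwise} shows that $u=\nu$ satisfies \eqref{eq:calib}. Hence $\nuh\le\nu$. Put $W=\Gt$ and fix $V\in\G$. Then
$$\pen(W)\le\rho_{\nuh}(W)\le\rho_{\nuh}(V)\le\rho_\nu(V),$$
and \eqref{eq:calib} at $u=\nuh$ gives $\ninf{g_V-g_W}\le1632\,\rho_\nu(V)$. By (b) and (c),
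$$\ninf{\fh_W-f}\le14\,\pen(W)+\ninf{g_V-g_W}+b(V)+7\,\pen(V),$$
and $\rho_\nu(V)\le\ell(\nu)b(V)+(7\ell(\nu)+\sqrt\nu)\pen(V)$. The inequality follows. Its version with $p_V$ comes from (a), as before. \qed

\subsection{Proof of Theorem \ref{th:necessary}}

An environment $\mu$ and a function $f$ with values in $[0,1]$ define a field. Let $Q_f$ be the law of the observations. The Kullback--Leibler divergence between Bernoulli laws with parameters $p,p'$ is at most $(p-p')^2/(p'(1-p'))$. So, if $f_0,f_1$ take values in $[1/4,3/4]$,
\begin{equation}\label{eq:KL}
\KL(Q_{f_0},Q_{f_1})\le\tfrac{16}3\,n\norm{f_0-f_1}_2^2 .
\end{equation}
For $\eta\in(0,1/2]$, let $\mu_{k,\eta}$ be the following environment on two disjoint sets $V,W$ of $k$ sites each. The configuration $Z(V)$ is uniform, and $Z(W)$ is a copy of it in which each spin is flipped independently with probability $\eta$. The pair $(Z(V),Z(W))$ is exchangeable, and $p_V=p_W=2^{-k}$.

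\medskip\noindent{\bf Proof of part 1.} Take $\mu_{1,\eta}$ with $\eta=1/(3n)$, and $f_0=1/2+z(1)/4$, $f_1=1/2+z(2)/4$. Both fields are Ising chains, and $\ninf{f_0-f_1}=1/2$. The measures $Q_{f_0}$ and $Q_{f_1}$ coincide on the event that $Z_t(1)=Z_t(2)$ for all $t$, and this event has probability at least $2/3$. At every outcome, $\tilde f$ is at distance at least $1/4$ from $f_0$ or from $f_1$. So the two error probabilities add up to at least $2/3$. \qed

\medskip
Part 2 follows from the next lemma, applied with $\alpha=\beta=K$, because $\Gamma\ge\ln\delta$.

\begin{lemma}\label{lem:twopoint}
Let $\delta\ge16$, let $V,W\subset V_M$ have the same weight $\Gamma$, and let $\mu$ charge every $(V\cup W)$-cell. Suppose that, for every $n$, some estimator satisfies, for all $f$ with values in $[1/4,3/4]$,
$$Q_f\Big(\ninf{\tilde f-f}\le\min_{U\in\{V,W\}}\{\alpha\,b(U)+\beta\,v(U)\}\Big)\ge1-1/\delta .$$
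Then, for all $g\in\Sc_V$, $g'\in\Sc_W$ and $s\ge0$,
$$\ninf{g-g'}\le(2\alpha+1)s+8\beta\sqrt{\frac{\Gamma}{\ln\delta}}\;\frac{\norm{\tau_s(g-g')}_2}{\sqrt{p_V\wedge p_W}} .$$
\end{lemma}

\begin{proof}
Let $h=g-g'$. We may assume that $\ninf h>s$, so that $\norm{\tau_s(h)}_2>0$. Put
$$\lambda=\frac{\sqrt{\ln\delta}}{4\sqrt n\,\norm{\tau_s(h)}_2},\qquad f_0=\tfrac12+\lambda g,\qquad f_1=f_0-\lambda\tau_s(h).$$
The function $f_1$ lies between $\frac12+\lambda g$ and $\frac12+\lambda g'$. For large $n$, both $f_0$ and $f_1$ therefore take values in $[1/4,3/4]$. Under $f_0$ we have $b(V)=0$. The function $f_1$ is within $\lambda s$ of $\frac12+\lambda g'\in\Sc_W$, so under $f_1$ we have $b(W)\le2\lambda s$.

By \eqref{eq:KL}, $\KL(Q_{f_0},Q_{f_1})\le\frac13\ln\delta$. Since $\frac12\delta^{-1/3}>2/\delta$, inequality \eqref{eq:BH} shows that the two events on which the guarantees for $f_0$ and $f_1$ hold cannot be disjoint. At a common outcome,
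$$\lambda(\ninf h-s)=\ninf{f_0-f_1}\le2\alpha\lambda s+2\beta\sqrt{\frac{\Gamma}{n(p_V\wedge p_W)}} .$$
Dividing by $\lambda$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

Put $\eta=3/\nu\le1/2$. In the environments used below, flipping one spin multiplies the probability of a configuration by at most $(1-\eta)/\eta$. If $1/4\le f\le3/4$, the corresponding ratio for the whole field is at most $3(1-\eta)/\eta\le\nu-1$. So all the fields below satisfy {\bf NN} with constant $\nu$.

In part 1 we use $\mu_{k,\eta}$ and $\G=\{V,W\}$. For either choice of weights, $V$ and $W$ have a common weight $\Gamma\le C(k+\ln\delta)$, and $\Gamma\le4\ln\delta$ when $k=1$.

\medskip\noindent{\bf The bound on $\beta$.} Apply Lemma \ref{lem:twopoint} with $k=1$, $g=z(1)$, $g'=z(2)$ and $s=0$. Here $\ninf{g-g'}=2$ and $\norm{g-g'}_2=2\sqrt\eta$. We get $2\le32\beta\sqrt{2\eta}$, hence $\beta\ge\sqrt\nu/40$. The two fields used in the proof of the lemma are then Ising chains. Their couplings are $\frac12\ln\frac{1-\eta}\eta$ and at most $\frac12\ln3$, so that $e^{2r}\le\nu$.

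\medskip\noindent{\bf The bound on $\alpha$.} We build a staircase function of the magnetization. Its steps are so wide that the noise almost never crosses two of them. Let $D=\ln(1/\eta)$, and take $\nu_0$ large enough that $D\ge16$. Put
$$m=\Big\lfloor\frac D{16}\ln\frac D4\Big\rfloor,\qquad w_j=\frac D4\Big(1-\frac8D\Big)^j,\qquad\theta_j=e^{-w_j}\qquad(0\le j\le m).$$
Since $1-8/D\ge e^{-16/D}$, we have $w_j\ge1$. Thus $e^{-D/4}=\theta_0<\dots<\theta_m<1$. Let $\xi$ and $\xi'$ be the proportions of spins equal to $1$ in $V$ and in $W$, and let
$$g=\#\{j:\theta_j\le\xi\},\qquad g'=\#\{j:\theta_j\le\xi'\}.$$
Then $\ninf{g-g'}=m+1$.

If $g'\ge g+2$, there is $j<m$ such that $\xi<\theta_j$ and $\xi'\ge\theta_{j+1}$. This requires at least $d_jk$ flips, where
$$d_j=\theta_{j+1}-\theta_j=\theta_j(e^{8w_j/D}-1)\ge8\theta_jw_j/D .$$
In particular, $e\eta/d_j\le(eD/8)e^{-3D/4}\le e^{-D/2}$. The flips are independent of $Z(V)$. So \eqref{eq:binomial} gives
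$$\mu(\xi<\theta_j,\ \xi'\ge\theta_{j+1})\le2^{-k}\Big(\frac e{\theta_j}\Big)^{\theta_jk}\Big(\frac{e\eta}{d_j}\Big)^{d_jk}\le2^{-k}e^{2\theta_jw_jk}e^{-4\theta_jw_jk}\le2^{-k}e^{-2\theta_0k}.$$
By exchangeability, $\mu(|g-g'|\ge2)\le2m\,2^{-k}e^{-2\theta_0k}$. Hence $\norm{\tau_1(g-g')}_2^2\le2m^3\,2^{-k}e^{-2\theta_0k}$. Lemma \ref{lem:twopoint} with $s=1$ yields
$$m+1\le2\alpha+1+8\beta\sqrt{2m^3\,\Gamma/\ln\delta}\;e^{-\theta_0k}.$$
Letting $k\to\infty$, we get $\alpha\ge m/2\ge c\,\ell(\nu)$.

\medskip\noindent{\bf Proof of part 2.} Let $m=\lfloor M/k\rfloor\ge4$, and form $k$ disjoint groups of $m$ sites in $V_M$. For each group, draw an independent uniform sign. Each site of the group receives this sign, flipped independently with probability $\eta$. The remaining sites of $V_M$ receive independent uniform spins.

There are $N=m^k\ge4$ sets $V$ that contain exactly one site of each group and no other site. For each of them, $p_V=2^{-k}$. Let $E_V$ be the $V$-cell on which all spins equal $1$, and let $f^{(V)}=\frac12+\lambda\one_{E_V}$ with $0<\lambda\le1/4$. Under $f^{(V)}$ we have $b(V)=0$. Two distinct such functions are at $L_\infty$-distance $\lambda$, and
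$$\mu(E_V\setminus E_{V'})\le2^{-k}\min(1,2k\eta).$$
By \eqref{eq:KL}, all the pairwise divergences are at most $\frac{32}3n\lambda^22^{-k}\min(1,6k/\nu)$. This is at most $\frac14\ln N$ for
$$\lambda=c\min\Big\{1,\sqrt{2^k(k+\nu)\ln(M/k)/n}\Big\}$$
with $c$ small enough. An estimator with error smaller than $\lambda/2$ identifies $V$. By Fano's inequality \eqref{eq:fano}, identification fails with probability at least $1/4$ for some $V$. \qed

\subsection{Proof of Proposition \ref{prop:H1fails}}

A strictly positive law on a finite set of sites is a Gibbs model, as one sees by expanding its logarithm in products of spins. Here the probabilities of any two configurations differ by a factor of at most $3$, which gives {\bf NN} with $\nu=4$. We have $\ninf{f_{\{1\}}}=\ninf f=3/4$ and $b(\{1\})=1/8$, so {\bf H1} fails.

Both $\ninf{\fh_{\{1\}}}$ and $\ninf{\fh_{\{1,2\}}}$ equal $3/4+O_P(n^{-1/2})$. The difference between the two penalty terms in \eqref{eq:LTrule} is equivalent to $C_0(2-\sqrt2)\sqrt{\ln n/n}$. So $\{1\}$ is preferred to $\{1,2\}$ with probability tending to $1$. Finally, every function of at most one of $z(1)$, $z(2)$ is at distance at least $1/8$ from $f^1$. \qed

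\section{Appendix}\label{sec:appendix}

We list the classical inequalities used above; see \cite{BLM,Tsybakov}.

Let $\xi_1,\dots,\xi_N$ be independent variables with values in $[0,1]$, let $\phi_1,\dots,\phi_N$ be real numbers, and let $\gamma>0$. Hoeffding's inequality states that
\begin{equation}\label{eq:hoeffding}
P\Big(\Big|\sum_t\phi_t(\xi_t-\E\xi_t)\Big|>\Big(\frac\gamma2\sum_t\phi_t^2\Big)^{1/2}\Big)\le2e^{-\gamma}.
\end{equation}
For $T=\sum_t\xi_t$, Chernoff's bounds give
\begin{equation}\label{eq:chernoff}
P\big(T\le\tfrac12\E T\big)\le e^{-\E T/8},\qquad P\big(T\ge2\E T+\gamma\big)\le e^{-\gamma},\qquad P\big(T\le\tfrac12\E T-\gamma\big)\le e^{-\gamma}.
\end{equation}
The last two follow from $\E e^{T}\le e^{(e-1)\E T}$ and $\E e^{-T}\le e^{-(1-1/e)\E T}$. For $0<\theta\le1$ and $d\ge\eta$,
\begin{equation}\label{eq:binomial}
\sum_{l\le\theta k}\binom kl\le\Big(\frac e\theta\Big)^{\theta k},\qquad P\big(\mathrm{Bin}(k,\eta)\ge dk\big)\le\Big(\frac{e\eta}d\Big)^{dk}.
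\end{equation}

For probability measures $Q_0,Q_1$ and any event $E$, the Bretagnolle--Huber inequality states that
\begin{equation}\label{eq:BH}
Q_0(E^c)+Q_1(E)\ge\tfrac12e^{-\KL(Q_0,Q_1)}.
\end{equation}
For probability measures $Q_1,\dots,Q_N$, $N\ge2$, and any statistic $\hat\jmath$ with values in $\{1,\dots,N\}$, Fano's inequality states that
\begin{equation}\label{eq:fano}
\max_jQ_j(\hat\jmath\ne j)\ge1-\frac{\max_{j,l}\KL(Q_j,Q_l)+\ln2}{\ln N}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{ACK} P. Amortila, T. Cao and A. Krishnamurthy. Mitigating covariate shift in misspecified regression with applications to reinforcement learning. arXiv:2401.12216, 2024.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BMS} G. Bresler, E. Mossel and A. Sly. Reconstruction of Markov random fields from samples: some observations and algorithms. \emph{SIAM J. Comput.} 42 (2013), 563--578.

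\bibitem{CT} I. Csisz\'ar and Z. Talata. Consistent estimation of the basic neighborhood of Markov random fields. \emph{Ann. Statist.} 34 (2006), 123--145.

\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{DS} P. Diaconis and D. Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1 (1991), 36--61.

\bibitem{GOT} A. Galves, E. Orlandi and D. Y. Takahashi. Identifying interacting pairs of sites in Ising models on a countable set. arXiv:1006.0272.

\bibitem{Go} A. Goldenshluger. A universal procedure for aggregating estimators. \emph{Ann. Statist.} 37 (2009), 542--568.

\bibitem{GL} A. Goldenshluger and O. Lepski. Structural adaptation via $L_p$-norm oracle inequalities. \emph{Probab. Theory Related Fields} 143 (2009), 41--71.

\bibitem{HKM} L. Hamilton, F. Koehler and A. Moitra. Information theoretic properties of Markov random fields, and their algorithmic applications. \emph{Advances in Neural Information Processing Systems} 30, 2017.

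\bibitem{KM} A. Klivans and R. Meka. Learning graphical models using multiplicative weights. \emph{Proceedings of FOCS} (2017), 343--354.

\bibitem{Lepski} O. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 454--466.

\bibitem{LT11} M. Lerasle and D. Y. Takahashi. An oracle approach for interaction neighborhood estimation in random fields. \emph{Electron. J. Statist.} 5 (2011), 534--571. Statement numbers refer to arXiv:1010.4783.

\bibitem{LT16} M. Lerasle and D. Y. Takahashi. Sharp oracle inequalities and slope heuristic for specification probabilities estimation in discrete random fields. \emph{Bernoulli} 22 (2016), 325--344.

\bibitem{Schneidman} E. Schneidman, M. J. Berry, R. Segev and W. Bialek. Weak pairwise correlations imply strongly correlated network states in a neural population. \emph{Nature} 440 (2006), 1007--1012.

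\bibitem{Tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
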